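\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Erratic boundary images via cutting sequences]{Erratic boundary images of CAT(0) geodesics via cutting sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Staley proved that every finite dimensional continuum occurs as the limit set of the image of a geodesic ray under an equivariant quasi-isometry between CAT(0) spaces with geometric group actions. We give a short proof, for the same groups, spaces and maps. The ray is spelled out by the order in which one curve, $e^t\alpha(t)$, crosses the walls of the unit cubical grid.
\end{abstract}

\maketitle

\section{Introduction}

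A proper CAT(0) space $X$ is compactified by its boundary $\partial X$, the set of geodesic rays issuing from a basepoint, in the \emph{cone topology}; see \cite[Chapter II.8]{BH}. The \emph{boundary limit} of a set $Q\subset X$ is the part of its closure in $X\cup\partial X$ that lies in $\partial X$.

Suppose a group $G$ acts \emph{geometrically} (properly, cocompactly and isometrically) on two such spaces. The spaces are then quasi-isometric, but their boundaries may be poorly related. Bowers and Ruane \cite{BR} showed that an equivariant quasi-isometry need not extend to the boundary, even for $G=F_2\times\Z$, and Croke and Kleiner \cite{CK} showed that the boundaries need not be homeomorphic. Staley found that even a single ray can behave as badly as one likes.

\begin{theorem}[{Staley \cite[Theorem 1.1]{St}}]\label{T:main}
Every compact connected subset $Z$ of a Euclidean space is homeomorphic to the boundary limit of $f(c)$, for some group $G$ acting geometrically on CAT(0) spaces $X$ and $Y$, some $G$-equivariant quasi-isometry $f\colon X\to Y$, and some geodesic ray $c$ in $X$.
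\end{theorem}

The purpose of this note is to give a simpler proof. As in \cite{St}, one choice of $G$, $X$, $Y$ and $f$ serves for all $Z$ in a given Euclidean space.

The example we use is Staley's, a higher-rank form of the twisted action of Bowers and Ruane. From \cite{St} we also take the reduction to a lattice walk in a half-space, and the first step of choosing a path $\alpha$ that accumulates exactly on $Z$. The difficulty is to make the direction of the walk follow $\alpha$. Staley steers that direction inside a spherical simplex, using two approximation lemmas whose proofs involve two inductions on dimension and some spherical trigonometry \cite[Section 6]{St}. We replace all of this by one observation: if $\alpha$ has speed at most $1$ and coordinates at least $2$, then
\[
\bigl(e^t\alpha_i(t)\bigr)'=e^t\bigl(\alpha_i(t)+\alpha_i'(t)\bigr)>0 .
\]
So the curve $e^t\alpha(t)$ increases in every coordinate, and rounding it down gives the walk.

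The devices involved are old. The curve is modelled on the logarithmic spiral, and coding a curve by the grid walls it crosses is the classical cutting sequence construction \cite{Se}. The underlying combinatorial fact, that the letter frequencies of an infinite word can accumulate on any prescribed continuum in the simplex, goes back to Volkmann's work on digit expansions \cite{Vo1,Vo2}. We do not use his theorem, or any result of \cite{St}.

Throughout, connected sets are nonempty, and a ray is identified with its image. The \emph{limit set} of a path $\alpha\colon[0,\infty)\to\R^n$ consists of the limits of all convergent sequences $\alpha(t_k)$ with $t_k\to\infty$.

Section \ref{S:setup} sets up the example, and Section \ref{S:rays} describes the images of rays. The theorem is proved in Section \ref{S:proof}. Section \ref{S:remarks} contains two remarks, and Section \ref{S:path} supplies the path $\alpha$.

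\section{Defining $X$, $G$, and $f$}\label{S:setup}

Fix $n\geq1$. Let $F_n$ be the free group on $g_1,\dots,g_n$, and let $T$ be its Cayley tree, with edges of length $1$. Put
\[
G=F_n\times\Z^n,\qquad X=Y=T\times\R^n .
\]
With the Euclidean product metric, $X$ is a proper CAT(0) space.

Let $h\colon F_n\to\Z^n$ be the homomorphism taking $g_i$ to the $i$th standard basis vector, and extend it affinely over edges to a map $h\colon T\to\R^n$. This map is $1$-Lipschitz, and $h(gx)=h(g)+h(x)$ for $g\in F_n$ and $x\in T$. Define actions $\cdot$ on $X$ and $\circ$ on $Y$, and a map $f\colon X\to Y$, by
\begin{align*}
(g,m)\cdot(x,v)&=(gx,\ v+m),\\
(g,m)\circ(x,v)&=(gx,\ v+m+h(g)),\\
f(x,v)&=(x,\ v+h(x)).
\end{align*}

\begin{proposition}\label{P:setup}
Both actions are geometric, and $f$ is a $G$-equivariant $2$-bi-Lipschitz bijection.
\end{proposition}

\begin{proof}
The first action is a product of geometric actions. The second is the first precomposed with the automorphism $(g,m)\mapsto(g,m+h(g))$ of $G$. Equivariance follows from $h(gx)=h(g)+h(x)$. As $h$ is $1$-Lipschitz, both $f$ and its inverse $(x,v)\mapsto(x,v-h(x))$ are $2$-Lipschitz.
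\end{proof}

Theorem \ref{T:main} therefore follows from the next statement, which is \cite[Theorem 2.6]{St}.

\begin{theorem}\label{T:example}
Every compact connected set $Z\subset\R^{n-1}$ is homeomorphic to the boundary limit of $f(c)$ for some geodesic ray $c$ in $X$.
\end{theorem}

\section{Images of positive rays}\label{S:rays}

Regard $T$ as the convex subset $T\times\{0\}$ of $X$. An infinite \emph{positive} word, that is, one in the letters $g_1,\dots,g_n$ without inverses, is reduced. It therefore spells a geodesic ray $c$ in $T$ whose vertices are its finite prefixes.

The image $f(c)$ lies in the closed convex set $E=c\times\R^n\subset Y$. We identify $E$ isometrically with the half-space $[0,\infty)\times\R^n$ by writing $(s,v)$ for $(c(s),v)$. The $i$th coordinate $h_i(w)$ of $h(w)$ counts the letters $g_i$ in a prefix $w$, so the length of $w$ is $\sum_i h_i(w)$. Thus, in the coordinates of $E$,
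\begin{equation}\label{E:image}
f(w)=\bigl(h_1(w)+\dots+h_n(w),\ h(w)\bigr).
\end{equation}
We identify $\partial E$ with the hemisphere of unit vectors in $E$.

\begin{proposition}\label{P:limit}
The boundary limit in $Y$ of a set $Q\subset E$ is the subspace of $\partial E$ consisting of all limits of sequences $x_k/\|x_k\|$ with $x_k\in Q$ and $\|x_k\|\to\infty$. In particular, subsets of $E$ at finite Hausdorff distance have the same boundary limit.
\end{proposition}

\begin{proof}
Take the origin of $E$ as basepoint. Since $E$ is convex, its cone compactification $E\cup\partial E$ is a subspace of $Y\cup\partial Y$, and it is closed because it is compact. So the boundary limit can be computed in $E\cup\partial E$. This is a closed half-ball, in which $x_k\to\xi\in\partial E$ means that $\|x_k\|\to\infty$ and $x_k/\|x_k\|\to\xi$. Moving the $x_k$ a bounded distance affects neither condition.
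\end{proof}

\section{Cutting sequences and boundary limits}\label{S:proof}

We need one elementary lemma, proved in Section \ref{S:path}.

\begin{lemma}\label{L:path}
If $Z$ is a compact connected subset of a convex set $\Delta\subset\R^n$, then $Z$ is the limit set of a piecewise linear path $\alpha\colon[0,\infty)\to\Delta$ of speed at most $1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:example}]
After applying a similarity, we may assume that $Z$ lies in the $(n-1)$-simplex
\[
\Delta=\{z\in\R^n : z_1+\dots+z_n=3n,\ z_i\geq 2\text{ for all }i\}.
\]
Take $\alpha$ from Lemma \ref{L:path} and put $\beta(t)=e^t\alpha(t)$. Away from the corners of $\alpha$ we have $\beta_i'=e^t(\alpha_i+\alpha_i')\geq e^t$, so each $\beta_i$ increases continuously and strictly to $\infty$.

Let time run, and \emph{write down the letter $g_i$ at each time $t>0$ at which $\beta_i(t)$ is an integer}, writing simultaneous letters in any order. The result is an infinite positive word. Let $c$ be the ray that it spells, and let $w_t$ be the finite prefix written during $(0,t]$. Then
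\[
h_i(w_t)=\lfloor\beta_i(t)\rfloor-\lfloor\beta_i(0)\rfloor=e^t\alpha_i(t)+O(1),
\]
where $O(1)$ denotes a quantity bounded independently of $t$. By \eqref{E:image},
\[
f(w_t)=\sigma(t)+O(1),\qquad\text{where }\ \sigma(t)=e^t\bigl(3n,\alpha(t)\bigr)\in E .
\]
At most $n$ letters are written at once, so every point of $c$ is within $n$ of some $w_t$. Since $f$ is Lipschitz, $f(c)$ is at finite Hausdorff distance from the curve $\sigma$.

It remains, by Proposition \ref{P:limit}, to find the boundary limit of $\sigma$. The map
\[
\rho\colon\Delta\to\partial E,\qquad \rho(z)=\frac{(3n,z)}{\|(3n,z)\|},
\]
is a continuous injection of a compact set, and hence an embedding. We have $\sigma(t)/\|\sigma(t)\|=\rho(\alpha(t))$, and $\|\sigma(t_k)\|\to\infty$ exactly when $t_k\to\infty$. The boundary limit is therefore the image under $\rho$ of the limit set of $\alpha$. This is $\rho(Z)$, which is homeomorphic to $Z$.
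\end{proof}

\section{Remarks}\label{S:remarks}

A compact metric space of dimension at most $d$ embeds in $\R^{2d+1}$, by the Menger--N\"obeling theorem \cite[Chapter V]{HW}. So the single map $f$ with $n=2d+2$ realizes every compact connected metric space of dimension at most $d$.

Staley also prescribes the position of the boundary limit within a simplex, and allows it to touch the faces \cite[Theorem 4.1]{St}. This is not needed for Theorem \ref{T:main}, but it requires only a small change. Let $Z$ be a compact connected subset of the standard simplex $\{z: z_i\geq0,\ \sum_i z_i=1\}$. The path $\alpha$ constructed in Section \ref{S:path} stays in this simplex, and its speed tends to $0$. Put
\[
\beta_i(t)=e^t\alpha_i(t)+t+\int_0^t e^s\|\alpha'(s)\|\,ds .
\]
Then $\beta_i'\geq1$ and $\beta(t)=e^t\alpha(t)+o(e^t)$. The same rule for writing letters gives $f(w_t)=e^t(1,\alpha(t))+o(e^t)$, so the boundary limit of $f(c)$ is exactly the set of directions of the vectors $(1,z)$ with $z\in Z$. Equivalently, the letter frequencies of the word accumulate exactly on $Z$, which is the theorem of Volkmann mentioned in the introduction.

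\section{Paths with a prescribed limit set}\label{S:path}

\begin{proof}[Proof of Lemma \ref{L:path}]
An \emph{$\epsilon$-chain} is a finite sequence in $Z$ whose consecutive terms are less than $\epsilon$ apart. Being joined by an $\epsilon$-chain is an equivalence relation on $Z$ with open classes. As $Z$ is connected, any two of its points are so joined.

Choose a sequence $q_1,q_2,\dots$ in $Z$ that lists each point of a countable dense subset infinitely often, and insert a $\frac1k$-chain between $q_k$ and $q_{k+1}$ for each $k$. We obtain a sequence $z_0,z_1,\dots$ in $Z$ in which every tail is dense, and whose steps $\|z_{j+1}-z_j\|$ are at most $1$ and tend to $0$.

Set $\alpha(j)=z_j$ and interpolate linearly. The path stays in $\Delta$ by convexity, and its speed is at most $1$ and tends to $0$. Its limit set contains $Z$ because every tail of $(z_j)$ is dense in $Z$. Its limit set is contained in $Z$ because $Z$ is closed and the distance from $\alpha(t)$ to $Z$ tends to $0$.
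\end{proof}

\end{document}
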